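\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_l}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The categorified formulas of Lusztig's symmetries]
{A short proof of the categorified formulas of Lusztig's symmetries}
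\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 17B37}


\keywords{Lusztig's symmetries, Standard modules, Projective resolutions, Gauss sums}

\begin{abstract}
Xiao and Zhao categorified the formulas of Lusztig's symmetries by means of distinguished triangles on spaces of quiver representations.
We obtain such triangles all at once, with explicit terms, from the rank filtration of a single variety.
From them we deduce the projective resolutions of the standard modules and the geometric realization of Lusztig's symmetries.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\ff$ be Lusztig's algebra of a symmetric generalized Cartan matrix $(a_{ij})_{i,j\in I}$, and let $Q$ be a corresponding quiver.
In \cite{L91}, Lusztig realized $\ff$ by semisimple complexes on the spaces $E_{\bV}$ of representations of $Q$.

Lusztig's symmetry $T_i$ of the quantum group restricts to an isomorphism between two subalgebras ${_i\ff}$ and ${^i\ff}$ of $\ff$ (\cite{L93}).
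For $j\neq i$ and $N=-a_{ij}$, their generators are
\begin{align*}
f(i,j;m)&=\sum_{r+s=m}(-1)^rv^{-r(N-m+1)}\theta_i^{(r)}\theta_j\theta_i^{(s)},\\
f'(i,j;m)&=\sum_{r+s=m}(-1)^rv^{-r(N-m+1)}\theta_i^{(s)}\theta_j\theta_i^{(r)},
\end{align*}
and $T_i$ sends $f(i,j;m)$ to $f'(i,j;N-m)$.

In \cite{L98}, Lusztig described $T_i$ by BGP-reflection of functions on an open subset ${_iE_{\bV}}$ of $E_{\bV}$.
In \cite{K14}, Kato studied the corresponding functor $\tilde\omega_i$ on sheaves in finite type, together with standard modules of Khovanov-Lauda-Rouquier (KLR) algebras.

In \cite{XZ}, Xiao and Zhao showed that $\tilde\omega_i$ realizes $T_i$ in every symmetric type.
Their main result (\cite[Theorem 5.3]{XZ}) concerns the dimension vector $mi+j$ and the extension by zero $\cE^{(m)}$ of the shifted constant sheaf on ${_iE_{\bV}}$.
It resolves $\cE^{(m)}$, through finitely many distinguished triangles, by sums of shifts of the complexes $I_p$ attached to $\theta_i^{(m-p)}\theta_j\theta_i^{(p)}$.
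They derive from it a projective resolution of a standard module $K_m$ and the categorification of the formula for $T_i(f(i,j;m))$.
Their proof expresses the constant sheaf on $E_{\bV}$ through the $\cE^{(k)}$ with $k\leq m$, and inverts these relations by nested inductions and the octahedral axiom.
The terms are not determined, and the class of $\cE^{(m)}$ is computed by a further induction with a $v$-binomial identity.

In this paper, we write the triangles down directly. Consider
$$X=\{(x,h)\in E_{\bV}\times\End(V_i)\mid hx=0\}$$
with the Artin-Schreier sheaf of the function $\tr(h)$.
Its direct image with compact support on $E_{\bV}$ is a shift of $\cE^{(m)}$, and the locus $\rk h=r$ contributes exactly one shifted copy of $I_{m-r}$.
So the open-closed triangles of the rank filtration prove the theorem (Theorem \ref{thm:main}).
The whole proof is Section \ref{sec:proof}. It uses base change and one elementary lemma on matrices, and it needs neither the decomposition theorem nor weights.
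The terms of the triangles are the summands of $f(i,j;m)$, so no identity remains to be checked.

We also prove the results that accompany the main theorem in \cite{XZ}.
These are the projective resolution of $K_m$, whose exactness follows from the same lemma (Theorem \ref{thm:res}), the categorified formulas (Corollary \ref{cor:formula}), and the realization of $T_i$ by $\tilde\omega_i$ (Theorem \ref{thm:real}).
Weights are used only for the last of these. No result of \cite{XZ} or \cite{L98} is assumed.

Closely related resolutions have been obtained by other methods, and what we claim as new is the proof, not the shape of the terms.
In \cite{CDK}, Cautis, Dodd and Kamnitzer used Hodge modules and categorical $\mathfrak{sl}_2$-actions to identify the Rickard complex with the weight filtration of the direct image from the open orbit in a product of Grassmannians.
Lan carried this over to quivers in \cite{Lan}.
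In \cite{Ve}, Vera constructed projective resolutions with such terms from a categorification of the adjoint action.
In \cite{GX}, Gao and Xu resolved the extension by zero from any semistable locus of an acyclic quiver over $\mathbb{C}$, by a simplicial complex of flags of destabilizing subobjects.

Our construction was suggested by Vassiliev's conical resolution of the space of degenerate operators (\cite{Va}).
There the fibers are contractible cones. Here they are vector spaces carrying a sheaf without cohomology, which makes sense in any characteristic.
Lemma \ref{lem:key} is a cohomological form of classical evaluations of character sums over matrices of fixed rank, such as
$\sum_{h\in GL_r(\mathbb{F}_q)}\psi(\tr h)=(-1)^rq^{r(r-1)/2}$ (see \cite{De,LH}).
The parity argument in Section \ref{sec:exact} is the standard one of \cite{JMW}.
Section \ref{sec:real} follows the idea of the Hall algebra approach (\cite{L98}), and the monoidality used there appears in \cite{K17,Mc}.

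\section{Quantum groups and Lusztig's symmetries}

\subsection{Quantum groups}

We follow \cite{L93}. The quantum group $\mathbf{U}$ over $\mathbb{Q}(v)$ has generators $E_i,F_i,K_\mu$, and its relations include
$$K_iE_j=v^{a_{ij}}E_jK_i,\qquad E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{v-v^{-1}}.$$
The algebra $\ff$ has generators $\theta_i$ and is identified with $\mathbf{U}^+$ by $\theta_i\mapsto E_i$.
Put $[n]=(v^n-v^{-n})/(v-v^{-1})$ and $\cA=\mathbb{Z}[v,v^{-1}]$.
The divided powers $\theta_i^{(n)}$ generate the integral form $\ff_{\cA}$.

\subsection{Lusztig's symmetries}

The automorphism $T_i$ of $\mathbf{U}$ satisfies $T_i(E_i)=-F_iK_i$ and $T_i(E_j)=f'(i,j;-a_{ij})$ for $j\neq i$.
Let ${_i\ff}$ (resp. ${^i\ff}$) be the subalgebra generated by the $f(i,j;m)$ (resp. $f'(i,j;m)$) with $j\neq i$ and $0\leq m\leq-a_{ij}$. These elements vanish for larger $m$.
By \cite[38.1]{L93},
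$$\ff={_i\ff}\oplus\theta_i\ff={^i\ff}\oplus\ff\theta_i.$$
Write ${_i\pi}$, ${^i\pi}$ for the projections to the first summands, and put ${_i\ff_{\cA}}={_i\pi}(\ff_{\cA})$, ${^i\ff_{\cA}}={^i\pi}(\ff_{\cA})$.

Here are the formulas to be categorified. They enter our proofs only in Section \ref{sec:real}. We recall the computation to show that there is no circularity.

\begin{proposition}[\cite{L93}]\label{prop:formula}
If $0\leq m\leq N=-a_{ij}$, then $T_i(f(i,j;m))=f'(i,j;N-m)$.
\end{proposition}

\begin{proof}[\bf Proof]
Put $x_m=f(i,j;m)$ and $y_n=f'(i,j;n)$. Comparison of coefficients gives
$$x_mE_i-v^{2m-N}E_ix_m=[m+1]x_{m+1},\quad F_iy_n-y_nF_i=[N-n+1]y_{n-1}K_i^{-1}.$$
The first identity uses $v^{-r}[s]+v^s[r]=[r+s]$, and the second uses
$$E_i^{(s)}F_i-F_iE_i^{(s)}=E_i^{(s-1)}(v^{s-1}K_i-v^{1-s}K_i^{-1})/(v-v^{-1}).$$
By definition $T_i(x_0)=y_N$. If $T_i(x_m)=y_n$ with $n=N-m\geq1$, then
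$[m+1]T_i(x_{m+1})=(F_iy_n-y_nF_i)K_i=[m+1]y_{n-1}$.
\end{proof}

\section{Geometric realizations}

\subsection{Geometric realization of $\ff$}

Let $Q=(I,H,s,t)$ be a quiver without loops, with $-a_{ij}$ arrows joining $i$ and $j$ for $i\neq j$.
We work over $\mathbb{K}=\overline{\mathbb{F}}_q$ and fix a square root of $q$ in $\Ql$.
For a $G$-variety $X$, write $\cD_G(X)$ for the bounded equivariant derived category of $\Ql$-sheaves and $\one$ for the constant sheaf. All functors are derived. Put
$$v^n\cL=\cL[-n](-\tfrac n2).$$

For an $I$-graded space $\bV$ of dimension vector $\nu$, the group $G_{\bV}=\prod_kGL(V_k)$ acts on
$E_{\bV}=\bigoplus_{\rho\in H}\Hom(V_{s(\rho)},V_{t(\rho)})$.
A flag of type $\mathbf{y}=(a_1i_1,\dots,a_ki_k)$ is a chain of graded subspaces $\bV=\bV^0\supset\dots\supset\bV^k=0$ with $\underline{\dim}\,\bV^{n-1}/\bV^n=a_ni_n$.
(This order of the flags and this sign in the definition of $v$ match the formulas of \cite[Section 5]{XZ}.)
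The pairs consisting of $x\in E_{\bV}$ and an $x$-stable flag of type $\mathbf{y}$ form a smooth variety, of dimension $d_{\mathbf{y}}$ say, with a proper map $\pi_{\mathbf{y}}$ to $E_{\bV}$.
The complex $\cL_{\mathbf{y}}=v^{-d_{\mathbf{y}}}(\pi_{\mathbf{y}})_!\one$ is self-dual and semisimple.
We write $\mathbf{i}$ for a type in which all $a_n=1$.

Let $\cP_{\bV}$ be the set of simple perverse sheaves which occur, up to shift, in some $\cL_{\mathbf{i}}$.
Let $\cQ_{\bV}$ be the category of finite sums of their shifts. It contains every $\cL_{\mathbf{y}}$.
The sum $K(\cQ)$ over all $\nu$ of the split Grothendieck groups is the free $\cA$-module on $\bigsqcup_\nu\cP_{\bV}$.

Regard $\cD_{G_{\bV}}(E_{\bV})$ as the derived category of the stack $\mathfrak{M}_\nu=[E_{\bV}/G_{\bV}]$.
The stack $\mathfrak{S}$ of short exact sequences with quotient of dimension $\mu$ and subobject of dimension $\nu$ gives a diagram
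\begin{equation}\label{eq:conv}
\xymatrix{\mathfrak{M}_\mu\times\mathfrak{M}_\nu&\mathfrak{S}\ar[l]_-{a}\ar[r]^-{b}&\mathfrak{M}_{\mu+\nu}.}
\end{equation}
Lusztig's product is $\cL_1\circledast\cL_2=v^{-d_Q}b_!a^*(\cL_1\boxtimes\cL_2)$, where
$d_Q=\sum_\rho\mu_{s(\rho)}\nu_{t(\rho)}+\sum_k\mu_k\nu_k$.

\begin{theorem}[\cite{L91,L93}]\label{thm:lusztig}
The product $\circledast$ makes $K(\cQ)$ an $\cA$-algebra isomorphic to $\ff_{\cA}$, with $[\cL_{\mathbf{y}}]$ corresponding to $\theta_{i_1}^{(a_1)}\cdots\theta_{i_k}^{(a_k)}$.
\end{theorem}

From now on we identify $K(\cQ)$ with $\ff_{\cA}$.

\subsection{Geometric realization of $T_i:{_i\ff}\rightarrow{^i\ff}$}

Let ${_iE_{\bV}}$ be the open subset of $E_{\bV}$ where $\bigoplus_{t(\rho)=i}V_{s(\rho)}\rightarrow V_i$ is surjective.
Let ${^iE_{\bV}}$ be the open subset where $V_i\rightarrow\bigoplus_{s(\rho)=i}V_{t(\rho)}$ is injective.
All these open embeddings are denoted by $\jmath$.

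Suppose that $i$ is a sink of $Q$. Reversing the arrows at $i$ gives a quiver $Q'$.
The nonzero restrictions to ${_iE_{\bV}}$ of the members of $\cP_{\bV}$ form a set ${_i\cP_{\bV}}$ of simple perverse sheaves, which defines ${_i\cQ_{\bV}}$ and $K({_i\cQ})$ as above.
If $\mathbf{i}$ begins with $i$, then the image of $\pi_{\mathbf{i}}$ misses ${_iE_{\bV}}$. So $\jmath^*$ kills $\theta_i\ff$, and there is a surjection
$${_i\lambda'}:{_i\ff_{\cA}}\rightarrow K({_i\cQ}),\qquad{_i\lambda'}\circ{_i\pi}=\jmath^*.$$
For $Q'$, we get in the same way ${^i\cP_{\bV}}$, ${^i\cQ_{\bV}}$ and a surjection ${^i\lambda'}:{^i\ff_{\cA}}\rightarrow K({^i\cQ})$.

Let $\underline{\dim}\,\bV'=s_i(\underline{\dim}\,\bV)$, with $V'_k=V_k$ for $k\neq i$.
Let $Z$ be the variety of pairs in ${_iE_{\bV,Q}}\times{^iE_{\bV',Q'}}$ which agree on the arrows away from $i$ and make
$$0\longrightarrow V'_i\longrightarrow\bigoplus_{\rho\in H,\,t(\rho)=i}V_{s(\rho)}\longrightarrow V_i\longrightarrow0$$
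exact. Its two projections are principal bundles under $GL(V'_i)$ and $GL(V_i)$.
They identify the stacks $[{_iE_{\bV,Q}}/G_{\bV}]$ and $[{^iE_{\bV',Q'}}/G_{\bV'}]$. The equivalence
$$\tilde\omega_i:\cD_{G_{\bV}}({_iE_{\bV,Q}})\rightarrow\cD_{G_{\bV'}}({^iE_{\bV',Q'}})$$
is this identification followed by $v^{s(\bV)}$, where $s(\bV)=(\dim V_i)^2-(\dim V'_i)^2$.
With this shift it preserves perverse sheaves.

The next theorem collects \cite[Propositions 3.2--3.4 and Theorem 3.5]{XZ}.

\begin{theorem}\label{thm:real}
We have $\tilde\omega_i({_i\cQ_{\bV}})={^i\cQ_{\bV'}}$, and
$$\xymatrix{{_i\ff_{\cA}}\ar[r]^-{T_i}\ar[d]_-{{_i\lambda'}}&{^i\ff_{\cA}}\ar[d]^-{{^i\lambda'}}\\
K({_i\cQ})\ar[r]^-{\tilde\omega_i}&K({^i\cQ})}$$
is a commutative diagram of isomorphisms of $\cA$-algebras. The products in the lower row are induced by $\jmath^*(\jmath_!(-)\circledast\jmath_!(-))$.
\end{theorem}

We deduce it from the main theorem in Section \ref{sec:real}.

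\section{Projective resolutions of standard modules}

\subsection{Distinguished triangles and projective resolutions}

Fix vertices $i\neq j$ with $N$ arrows $j\rightarrow i$ and no arrow $i\rightarrow j$, and let $\underline{\dim}\,\bV=\nu=mi+j$ with $0\leq m\leq N$.
Write $G=G_{\bV}$ and $E=E_{\bV}=\Hom(V_j^{\oplus N},V_i)$. Then ${_iE_{\bV}}$ is the set of surjections. Put
$$\cE^{(m)}=\jmath_!(v^{-mN}\one)\in\cD_G(E).$$
Let $\Gr(p,m)$ be the Grassmannian of $p$-dimensional subspaces of $\mathbb{K}^m\cong V_i$. For $0\leq p\leq m$, the variety
$$\tilde S_p=\{(x,W)\in E\times\Gr(p,m)\mid\im x\subset W\}$$
has dimension $p(N+m-p)$. With $\pi_p:\tilde S_p\rightarrow E$ the projection, put
$$I_p=v^{-p(N+m-p)}(\pi_p)_!\one.$$
This is $\cL_{\mathbf{y}}$ for $\mathbf{y}=((m-p)i,j,pi)$, so $[I_p]=\theta_i^{(m-p)}\theta_j\theta_i^{(p)}$.

The main theorem is as follows.

\begin{theorem}\label{thm:main}
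Put $\cG_p=v^{-(m-p)(N-m+1)}I_p$. There are $\cE_0,\dots,\cE_m\in\cD_G(E)$ such that
\begin{enumerate}
\item[(1)] $\cE_m\cong\cE^{(m)}$ and $\cE_0\cong\cG_0$;
\item[(2)] for $1\leq p\leq m$, there is a distinguished triangle
$$\xymatrix{\cE_p\ar[r]&\cG_p\ar[r]&\cE_{p-1}\ar[r]&.}$$
\end{enumerate}
The complexes, isomorphisms and triangles are defined over $\mathbb{F}_q$.
\end{theorem}

This is \cite[Theorem 5.3]{XZ}, with the unspecified length $s_m$ equal to $m$ and each unspecified direct sum equal to a single term.

Let $\cL_\nu=\bigoplus_{\mathbf{i}}\cL_{\mathbf{i}}$. The KLR algebra is $\mathbf{R}_\nu=\Ext^\bullet_G(\cL_\nu,\cL_\nu)$, and
$Y(\cL)=\Ext^\bullet_G(\cL,\cL_\nu)$ is a graded $\mathbf{R}_\nu$-module for every $\cL\in\cD_G(E)$.
The standard module is $K_m=Y(\cE^{(m)})$.
The modules $P_p=Y(\cG_p)$ are finitely generated and projective, since $\cG_p\in\cQ_{\bV}$.
We obtain \cite[Theorem 5.4]{XZ} in the following form.

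\begin{theorem}\label{thm:res}
The triangles constructed for Theorem \ref{thm:main} induce an exact sequence
$$0\longrightarrow P_0\longrightarrow P_1\longrightarrow\cdots\longrightarrow P_m\longrightarrow K_m\longrightarrow0.$$
\end{theorem}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\Psi$ be the Artin-Schreier sheaf on $\mathbb{A}^1$ of a nontrivial additive character of $\mathbb{F}_q$. We use only two of its properties:\footnote{They also hold for Laumon's kernel $\Psi=\iota_*\one$, where $\iota:\mathbb{A}^1\setminus\{1\}\rightarrow\mathbb{A}^1$ (\cite{La}), because $R\Gamma_c(\mathbb{A}^1,\iota_*\one)$ is dual to a shift of $R\Gamma(\mathbb{A}^1,\iota_!\one)=0$. With this choice, and without Tate twists, the proofs of Theorems \ref{thm:main} and \ref{thm:res} work over any algebraically closed field of characteristic different from $l$.}
$$\Psi_0=\Ql,\qquad R\Gamma_c(\mathbb{A}^1,\Psi)=0.$$

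For $0\leq c\leq n$, let $M_{n,c}$ be the space of $n\times c$ matrices, with the function $\tr h=h_{11}+\dots+h_{cc}$.
Superscripts $r$ and ${\geq}r$ denote the loci of rank $r$ and of rank at least $r$.
For a locally closed $A\subset M_{n,c}$, put $\Gamma(A)=R\Gamma_c(A,\tr^*\Psi)$.
The K\"unneth formula and base change give:
\begin{enumerate}
\item[$(*)$] if the fibers of some morphism from $A$ to a variety are affine subspaces of $M_{n,c}$ on which $\tr$ is nonconstant, then $\Gamma(A)=0$.
\end{enumerate}
The group $GL_c$ acts on $M_{n,c}$ by $h\mapsto\mathrm{diag}(g,1)hg^{-1}$, preserving rank and trace.

\begin{lemma}\label{lem:key}
Let $0\leq r\leq c\leq n$.
\begin{enumerate}
\item[(1)] If $r\geq1$, then $\Gamma(M^{\geq r}_{n,c})\cong v^{2(r-1)}\Gamma(M^{r-1}_{n-1,c-1})[-1]$.
\item[(2)] Let $\kappa:M^r_{n,c}\rightarrow\Gr(c-r,c)$ send $h$ to $\ker h$. Then, $GL_c$-equivariantly,
$$\kappa_!\tr^*\Psi\cong v^{r(r-1)}\one[-r].$$
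\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
(1) Write $h=(u,h')$, where $u$ is the first column. Then $\tr h$ is $u_1$ plus a function of $h'$.
On $A=\{\rk h'\geq r-1\}$ the column $u$ is arbitrary, so $\Gamma(A)=0$ by $(*)$.
The complement of the open subset $M^{\geq r}_{n,c}$ in $A$ is
$$B=\{\rk h'=r-1,\ u\in\im h'\}.$$
Hence $\Gamma(M^{\geq r}_{n,c})\cong\Gamma(B)[-1]$.
Let $B_0\subset B$ be the closed subset where the first row of $h'$ is zero.
Outside $B_0$, the coordinate $u_1$ is nonconstant on $\im h'$, so $\Gamma(B)\cong\Gamma(B_0)$ by $(*)$.
Deleting the first row and column makes $B_0$ a vector bundle of rank $r-1$ over $M^{r-1}_{n-1,c-1}$.
This map preserves $\tr$, since $u_1=0$ on $B_0$. This proves (1).

(2) The fiber of $\kappa$ over the span of the last $c-r$ basis vectors is $M^r_{n,r}=M^{\geq r}_{n,r}$.
Applying (1) $r$ times, we arrive at the point $M_{n-r,0}$ and get $\Gamma(M^r_{n,r})\cong v^{r(r-1)}\Ql[-r]$.
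The Grassmannian is homogeneous under $GL_c$, so $\kappa_!\tr^*\Psi$ is an equivariant sheaf placed in one degree.
It is constant because the stabilizers are connected.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let
$$X=\{(x,h)\in E\times\End(V_i)\mid hx=0\},$$
where $G$ acts on $h$ by conjugation. Define $X^r$ and $X^{\geq r}$ by the rank of $h$.
For a $G$-stable locally closed $A\subset X$, with projection $\mathrm{pr}:A\rightarrow E$, put
$$\Phi(A)=v^{-mN}\mathrm{pr}_!\tr^*\Psi\in\cD_G(E).$$
Writing $r=m-p$, we define
$$\cE_p=\Phi(X^{\geq r})[r].$$

Suppose that $\im x$ has codimension $c$. Choose a basis of $V_i$ whose last $m-c$ vectors span $\im x$.
This identifies the fiber of $X$ over $x$ with $M_{m,c}$, preserving rank and trace.
If $c>0$, the stalk of $\Phi(X)$ at $x$ vanishes by $(*)$.
Over ${_iE_{\bV}}$ we have $h=0$, so $\Phi(X)$ restricts there to $v^{-mN}\one$.
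Hence $\cE_m=\Phi(X)\cong\cE^{(m)}$.

The map $X^r\rightarrow\tilde S_p$, $(x,h)\mapsto(x,\ker h)$, is the base change of $\kappa:M^r_{m,m}\rightarrow\Gr(p,m)$.
By Lemma \ref{lem:key}(2),
$$\Phi(X^r)[r]\cong v^{r(r-1)-mN}(\pi_p)_!\one=\cG_p,$$
since $r(r-1)-mN+(m-r)(N+r)=-r(N-m+1)$.
As $X^{\geq m}=X^m$, this gives $\cE_0\cong\cG_0$.

Finally, $X^r$ is closed in $X^{\geq r}$ with complement $X^{\geq r+1}$. So there is a distinguished triangle
$$\xymatrix{\Phi(X^{\geq r+1})\ar[r]&\Phi(X^{\geq r})\ar[r]&\Phi(X^r)\ar[r]&.}$$
Rotating it once and shifting by $[r]$ gives the triangle in (2).
\end{proof}

\subsection{The proof of Theorem \ref{thm:res}}\label{sec:exact}

We have to show that the connecting maps in the long exact sequences vanish. This is a matter of parity.

\begin{lemma}\label{lem:parity}
For all $p$ and $\mathbf{i}$, we have $\Ext^n_G(\cE_p,\cL_{\mathbf{i}})=0$ unless $n\equiv mN+d_{\mathbf{i}}\pmod2$.
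\end{lemma}

\begin{proof}[\bf Proof]
The stalks of $\cE_p$ lie in degrees of the parity of $mN$. This is clear for $p=m$.
For $r=m-p\geq1$, the stalk at a point of corank $c$ is $v^{-mN}\Gamma(M^{\geq r}_{m,c})[r]$.
It is zero if $c<r$. Otherwise, by the two parts of Lemma \ref{lem:key}, it is
$$v^{r(r-1)-mN}R\Gamma(\Gr(c-r,c-1),\one).$$

A fiber of $\pi_{\mathbf{i}}$ consists of the complete flags in $V_i$ whose member of a prescribed dimension contains $\im x$.
It is empty or an iterated Grassmann bundle. So the stalks of $\cL_{\mathbf{i}}$ lie in degrees of the parity of $d_{\mathbf{i}}$.

By construction, both complexes are equivariant for the larger group $GL(V_i)\times GL(V_j^{\oplus N})$.
Its orbits are the loci $\iota_k:O_k\rightarrow E$ of maps of rank $k$.
The stabilizer of $x$ is connected, being the unit group of the algebra $\{(g,g')\mid gx=xg'\}$.
So $\iota_k^*\cE_p$ and $\iota_k^!\cL_{\mathbf{i}}\cong\mathbb{D}\iota_k^*\cL_{\mathbf{i}}$ have constant equivariant cohomology sheaves, in degrees of the parities of $mN$ and $d_{\mathbf{i}}$ respectively.

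Fix $W\subset V_i$ of dimension $k$. The $G$-variety $O_k$ is induced from the variety of surjections $V_j^{\oplus N}\rightarrow W$, acted on by a parabolic subgroup with Levi factor $GL(W)\times GL_{m-k}\times GL(V_j)$.
The first factor acts freely with quotient $\Gr(N-k,N)$, and the other two act trivially on this quotient. Thus
$$H^\bullet_G(O_k)\cong H^\bullet(\Gr(N-k,N))\otimes H^\bullet_{GL_{m-k}\times GL_1}(\mathrm{pt})$$
is even. By the truncation triangles, the groups
$$\Ext^n_G(\iota_{k!}\iota_k^*\cE_p,\cL_{\mathbf{i}})=\Ext^n_G(\iota_k^*\cE_p,\iota_k^!\cL_{\mathbf{i}})$$
vanish unless $n\equiv mN+d_{\mathbf{i}}$. The lemma follows, as $\cE_p$ is an iterated extension of the $\iota_{k!}\iota_k^*\cE_p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:res}]
By Lemma \ref{lem:parity}, every connecting map
$\Ext^n_G(\cE_p,\cL_{\mathbf{i}})\rightarrow\Ext^{n+1}_G(\cE_{p-1},\cL_{\mathbf{i}})$
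has zero source or zero target. So the sequences
$$0\longrightarrow Y(\cE_{p-1})\longrightarrow P_p\longrightarrow Y(\cE_p)\longrightarrow0$$
are exact. Splice them, using $Y(\cE_0)\cong P_0$ and $Y(\cE_m)\cong K_m$.
\end{proof}

\subsection{The formulas of Lusztig's symmetries}

Let $i$ be a sink, $m'=N-m$ and $\underline{\dim}\,\bV'=m'i+j$.
Let $\cE'^{(m')}=\jmath_!(v^{-m'N}\one)$ be the extension by zero from ${^iE_{\bV',Q'}}$, and let $I'_p$ be the complex $\cL_{\mathbf{y}}$ of $Q'$ for $\mathbf{y}=(pi,j,(m'-p)i)$.

\begin{corollary}\label{cor:formula}
We have $\tilde\omega_i(\jmath^*\cE^{(m)})\cong\jmath^*\cE'^{(m')}$. In the Grothendieck groups of equivariant mixed complexes over $\mathbb{F}_q$,
\begin{align*}
[\cE^{(m)}]&=\sum_{r=0}^{m}(-1)^rv^{-r(N-m+1)}[I_{m-r}],\\
[\cE'^{(m')}]&=\sum_{r=0}^{m'}(-1)^rv^{-r(N-m'+1)}[I'_{m'-r}].
\end{align*}
Under Theorem \ref{thm:lusztig}, the right-hand sides are $f(i,j;m)$ and $f'(i,j;m')$.
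\end{corollary}

\begin{proof}[\bf Proof]
We have $\tilde\omega_i(\one)=v^{m^2-m'^2}\one=v^{(m-m')N}\one$, which is the first assertion.
The formula for $[\cE^{(m)}]$ is the alternating sum of the triangles in Theorem \ref{thm:main}.
Passing to dual spaces exchanges surjections with injections and reverses the types of flags. This gives the formula for $[\cE'^{(m')}]$.
\end{proof}

This is the categorification of Proposition \ref{prop:formula} given in \cite[Corollary 5.9 and Proposition 5.10]{XZ}. The identities of functions stated there are obtained by taking traces of Frobenius.

\section{The proof of Theorem \ref{thm:real}}\label{sec:real}

Corollary \ref{cor:formula} compares $\tilde\omega_i$ and $T_i$ on generators. It remains to take products.

\subsection{Classes of mixed complexes}\label{sec:mixed}

Mixed complexes are taken to be equivariant and defined over a finite field, which we enlarge freely.
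We use the following facts from \cite[Section 5]{BBD}.
A mixed perverse sheaf has a finite weight filtration, and the functors $\mathrm{gr}^W_w$ are exact.
After enlarging the field, its composition factors are pure and remain simple over $\mathbb{K}$.
If $\cL$ is pure of weight $0$, then ${^pH^n}\cL$ is pure of weight $n$ and $\cL$ is semisimple over $\mathbb{K}$.
Exterior products, smooth inverse images and proper direct images preserve purity of weight $0$.

For $X=E_{\bV}$, ${_iE_{\bV}}$ or ${^iE_{\bV}}$, let $\hat K(X)$ be the free $\cA$-module on the simple equivariant perverse sheaves over $\mathbb{K}$ which admit a pure structure.
The class of a mixed complex is
$$[\cL]=\sum_{n,w}(-1)^n(-v)^w[\mathrm{gr}^W_w\,{^pH^n}\cL]\in\hat K(X),$$
where each bracket on the right is the sum of the composition factors over $\mathbb{K}$.
It is additive on triangles and satisfies $[v\cL]=v[\cL]$.
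On pure complexes of weight $0$, such as $\cL_{\mathbf{y}}$, it is the class in the split Grothendieck group.

Each of $\jmath^*$, $\jmath_!$, $\tilde\omega_i$ and $\circledast$ induces an $\cA$-linear or bilinear map on these modules, compatible with classes.
Indeed, define the map on basis elements by choosing structures of weight $0$.
By Schur's lemma, two choices differ by a rank one sheaf of weight $0$ on the base field. Tensoring with it commutes with the functors and does not change classes.
Compatibility for all mixed complexes follows by additivity.
Since $\circledast$ preserves purity of weight $0$, it extends the product of $K(\cQ)=\ff_{\cA}$.

\subsection{Products and reflections}

\begin{lemma}\label{lem:monoidal}
Let $\cL_1$, $\cL_2$ be mixed complexes on ${_iE_{\bV_1}}$, ${_iE_{\bV_2}}$, and let $\bV=\bV_1\oplus\bV_2$.
There is a mixed complex $\cL$ on ${_iE_{\bV}}$ with
$$\jmath_!\cL_1\circledast\jmath_!\cL_2\cong\jmath_!\cL,\qquad
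\jmath_!\tilde\omega_i\cL_1\circledast\jmath_!\tilde\omega_i\cL_2\cong\jmath_!\tilde\omega_i\cL.$$
\end{lemma}

\begin{proof}[\bf Proof]
Take a short exact sequence of representations of $Q$ whose outer terms are surjective at $i$.
By the snake lemma, the middle term is surjective at $i$, and the three kernels form a short exact sequence.
The same holds for $Q'$ with injections and cokernels. The two constructions are mutually inverse and work in families.
So the diagrams (\ref{eq:conv}) for $Q$ and $Q'$ restrict to isomorphic diagrams on the open substacks.
By base change, the lemma holds up to a power of $v$.

Let $a_1,a_2$ be the dimensions of $\bV_1,\bV_2$ at $i$, and let $b_1,b_2$ be the dimensions after reflection. The powers agree because
\begin{align*}
d_Q-d_{Q'}&=(a_1+b_1)a_2+a_1a_2-b_1(a_2+b_2)-b_1b_2\\
&=2a_1a_2-2b_1b_2=s(\bV)-s(\bV_1)-s(\bV_2).\qedhere
\end{align*}
\end{proof}

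\begin{proof}[\bf Proof of Theorem \ref{thm:real}]
Extend scalars to $\mathbb{Q}(v)$. Consider the elements $z\in{_i\ff}$ for which there is a mixed complex $\cL$ on some ${_iE_{\bV}}$ with
$$z=[\jmath_!\cL],\qquad T_i(z)=[\jmath_!\tilde\omega_i\cL].$$
They include $1$, and they include the $f(i,j;m)$ by Corollary \ref{cor:formula} and Proposition \ref{prop:formula}.
They are closed under products by Lemma \ref{lem:monoidal}. So they span ${_i\ff}$, and by linearity
\begin{equation}\label{eq:three}
\jmath_!\jmath^*z=z,\qquad\jmath_!\jmath^*T_i(z)=T_i(z),\qquad\tilde\omega_i\jmath^*z=\jmath^*T_i(z)
\end{equation}
for all $z\in{_i\ff}$.

The surjections ${_i\lambda'}$ and ${^i\lambda'}$ are restrictions of $\jmath^*$, and $T_i({_i\ff})={^i\ff}$.
By the first two identities in (\ref{eq:three}), they are injective and multiplicative. The products preserve the $\cA$-forms, since the maps of Section \ref{sec:mixed} are defined over $\cA$.

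By the third identity, $\tilde\omega_i$ maps the $\mathbb{Q}(v)$-span of ${_i\cP_{\bV}}$ onto that of ${^i\cP_{\bV'}}$.
It also takes simple perverse sheaves to simple perverse sheaves, and these are linearly independent in $\hat K$.
Hence $\tilde\omega_i({_i\cP_{\bV}})={^i\cP_{\bV'}}$ and $\tilde\omega_i({_i\cQ_{\bV}})={^i\cQ_{\bV'}}$.
The third identity now shows that $T_i({_i\ff_{\cA}})={^i\ff_{\cA}}$ and that the diagram commutes.
\end{proof}

\end{document}
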